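\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{TA}{Theorem A}
\newtheorem*{TB}{Theorem B}
\newtheorem*{TC}{Theorem C}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\px}{\partial_x}
\newcommand{\pt}{\partial_t}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[Regularity of rough solutions of fifth order KdV]{Propagation of regularity at the optimal rate for rough solutions of fifth order KdV equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the equations
\[
\pt u-\px^5u+c_1u^2\px u+c_2\px u\px^2u+c_3u\px^3u=0
\]
with data in $H^s(\R)$, we show that $H^l$ regularity on a right half-line spreads to the left with infinite speed. Here $l>s$ is any real number, $s\geq-1/4$ for arbitrary coefficients, and $s\geq-1$ for the integrable fifth order KdV equation. The $H^l$ norm on a half-line expanding with speed $\nu$ is $O(\nu^{(l-s)/4})$, and this exponent is optimal. We also lower the threshold for local well-posedness with arbitrary coefficients from $H^2(\R)$ to $H^{-1/4}(\R)$.
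\end{abstract}
\maketitle

\section{Introduction}

We are concerned with real-valued solutions of the initial value problem (IVP)
\begin{equation}\label{IVP}
\begin{cases}
\pt u-\px^5u+c_1u^2\px u+c_2\px u\px^2u+c_3u\px^3u=0,\qquad x,t\in\R,\\
u(x,0)=u_0(x),
\end{cases}
\end{equation}
with $c_1,c_2,c_3\in\R$. The best known member of this family is the completely integrable fifth order KdV equation
\begin{equation}\label{KDV5}
\pt u-\px^5u-30u^2\px u+20\px u\px^2u+10u\px^3u=0.
\end{equation}
Linear waves of frequency $\xi$ travel to the left with speed $5\xi^4$, so one expects singularities to leave every right half-line at once. We ask how rough the solution may be for this to remain true, and how fast its norm can grow as the half-line is enlarged.

For an interval $I$, let $H^\sigma(I)$ be the space of restrictions of elements of $H^\sigma=H^\sigma(\R)$, with the quotient norm. A function of $(x,t)$ is called \emph{smooth} if it lies in $C^\infty_tH^\infty_x$. We write $\jb x=(1+x^2)^{1/2}$ and $x_-=\min\{x,0\}$.

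Isaza, Linares and Ponce \cite{ILP} discovered the propagation of one-sided regularity for the generalized KdV equations, by iterating the weighted energy argument of Tosio Kato \cite{Ka}. Fractional regularity was treated in \cite{KLPV}, and other models of higher order in \cite{Sh,GR}. For \eqref{IVP} the term $u\px^3u$ causes a loss of derivatives. Segata and Smith overcame it with Kwon's modified energy \cite{Kw}.

\begin{TA}[Segata and Smith \cite{SS}]
Let $s>5/2$, $u_0\in H^s$, and $\px^lu_0\in L^2(x_0,\infty)$ for some $l\in\mathbb Z^+$. For $\nu\ge0$ and $R>\epsilon>0$, the local solution of \eqref{IVP} satisfies
\[
\sup_{0\le t\le T}\int_{x_0+\epsilon-\nu t}^\infty(\px^lu)^2\,dx+\int_0^T\!\!\int_{x_0+\epsilon-\nu t}^{x_0+R-\nu t}(\px^{l+2}u)^2\,dxdt\le c.
\]
For $l\ge6$, the constant is a polynomial in $\nu$ of degree $8(l-5)$.
\end{TA}

We know of no later improvement of Theorem A. The well-posedness theory reaches lower regularities. Ponce \cite{Po} treated $s\geq4$, Kwon \cite{Kw} treated $s>5/2$, and Kenig and Pilod \cite{KP} and Guo, Kwak and Kwon \cite{GKK} reached the energy space.

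\begin{TB}[\cite{Po,KP,GKK}]
The IVP \eqref{IVP} is locally well-posed in $H^s$ for $s\geq2$. Data in $H^\infty$ give smooth solutions on a time interval depending only on $\|u_0\|_{H^4}$.
\end{TB}

To our knowledge this is still the best result in $H^s(\R)$ for general coefficients; see the account in \cite{Ca}. The flow map is not $C^2$ on any $H^s$ when $c_3\neq0$ \cite{Pi}. Iteration does work if the low frequencies of the data are restricted, as in the Fourier--Lebesgue spaces of \cite{Gr,Ca}. In Sobolev spaces with a weight that is singular at $\xi=0$, Takamori Kato \cite{TKa} reached $s=-1/4$. For \eqref{KDV5}, integrability gives much more.

\begin{TC}[Bringmann, Killip and Vi\c{s}an \cite{BKV}]
The solution map of \eqref{KDV5} extends uniquely from the Schwartz class to a jointly continuous map $\R\times H^{-1}\to H^{-1}$.
\end{TC}

Our first result provides the solutions that we study for general coefficients. It requires no condition on the low frequencies.

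\begin{theorem}\label{LWP}
Let $s\ge-1/4$ and $R>0$. There is $T=T(R)>0$ such that the solution map of \eqref{IVP} extends uniquely from $H^\infty$ data to a continuous map
\[
\{u_0\in H^s:\|u_0\|_{H^{-1/4}}<R\}\longrightarrow C([-T,T];H^s).
\]
The resulting functions lie in $L^2_tH^1_{\rm loc}$ and solve \eqref{IVP} in the sense of distributions. If $c_2=2c_3$ and $s\geq0$, they are global.
\end{theorem}

The main result is the following.

\begin{theorem}\label{PROP}
Let $u_0\in H^s$, and suppose that either
\begin{itemize}
\item[(i)] $s\ge-1/4$, and $u$ is the solution of \eqref{IVP} on $[0,T]$ given by Theorem \ref{LWP}; or
\item[(ii)] $s\geq-1$, $T>0$ is arbitrary, and $u$ is the solution of \eqref{KDV5} given by Theorem C.
\end{itemize}
Assume $u_0\in H^l(x_0,\infty)$ for some $x_0\in\R$ and some real $l>s$. Then for all $\epsilon>0$ and $\nu\geq0$,
\begin{equation}\label{MAIN}
\sup_{0\le t\le T}\|u(t)\|_{H^l(x_0+\epsilon-\nu t,\infty)}^2\le c\Big(\|u_0\|_{H^l(x_0,\infty)}^2+(1+\nu)^{\frac{l-s}2}\|u_0\|_{H^s}^2\Big).
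\end{equation}
The constant $c$ depends only on the equation, on $s,l,\epsilon,T$ and on an upper bound for $\|u_0\|_{H^s}$. Furthermore, for $R>\epsilon$,
\begin{equation}\label{SMOOTH}
\int_0^T\|u(t)\|^2_{H^{l+2}(x_0+\epsilon-\nu t,\,x_0+R-\nu t)}\,dt\le\tilde c\Big(\|u_0\|_{H^l(x_0,\infty)}^2+\|u_0\|_{H^s}^2\Big),
\end{equation}
where $\tilde c$ depends also on $\nu$ and $R$.
\end{theorem}

Thus $5/2$ is replaced by $-1/4$ or $-1$, the index $l$ need not be an integer, and the degree $8(l-5)$ becomes $(l-s)/2$. This last exponent cannot be lowered.

\begin{theorem}\label{SHARP}
Let the equation, $s$ and $l$ be as in Theorem \ref{PROP}. There is $c>0$ such that, for every large $\nu$, some $u_0\in C_c^\infty(-1,0)$ with $\|u_0\|_{H^s}\le1$ has a solution on $[0,1]$ with
\[
\|u(1)\|^2_{H^l(1-\nu,\infty)}\ge c\,\nu^{\frac{l-s}2}.
\]
\end{theorem}

Taking $\nu=2^j/t$ in \eqref{MAIN} and summing over $j$ sharpens \cite[Corollary 2]{SS}.

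\begin{corollary}
In Theorem \ref{PROP}, let $l$ be an integer. For $0<t\le T$ and $\varepsilon>0$,
\[
\int_\R\jb{x_-}^{-\frac{l-s}2-\varepsilon}(\px^lu)^2(x,t)\,dx<\infty.
\]
\end{corollary}

\begin{remark}
For \eqref{KDV5}, Theorem \ref{PROP} covers the whole known range of well-posedness in $H^s$, which the authors of \cite{BKV} expect to be optimal. For general coefficients we do not treat $-1\le s<-1/4$, where well-posedness is open. Below $-1/4$ the flow map generically fails to be $C^3$ even in the weighted spaces of \cite{TKa}. As in Theorem C, our solutions are unique as limits of smooth solutions; unconditional uniqueness is not claimed.
\end{remark}

To prove Theorem \ref{LWP} we place the low frequency part of the data in the linear operator and remove it by a frequency dependent gauge. This idea comes from work on Benjamin--Ono type equations \cite{IK,HIKK}. The remainder carries a low frequency weight, as in \cite{TKa}. For Theorem \ref{PROP}(i) we repeatedly modify the solution to the left of the region of interest, reducing its high frequencies by a fixed factor each time. For Theorem \ref{PROP}(ii) we apply Kato's argument to the conservation laws of the Gardner transform \cite{MGK} of $u$. Transforms of this kind were combined with local smoothing in $H^{-1}$ in \cite{KPST,BK,KKL}. Recovering a fractional norm by summing over the spectral parameter is an idea of \cite{KVZ,KT}.

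The gauge is constructed in Section \ref{S2}, and Theorem \ref{LWP} is proved in Section \ref{S3}. Section \ref{S4} contains an energy lemma and a reduction common to both parts of Theorem \ref{PROP}. These parts are proved in Sections \ref{S5} and \ref{S6}, and Theorem \ref{SHARP} in Section \ref{S7}.

\section{Construction of the Gauge and Linear Estimates}\label{S2}

With $a=-c_3$ and $b=(c_3-c_2)/2$, equation \eqref{IVP} reads
\begin{equation}\label{DIV}
\pt u=\px^5u+Q(u,u)-\tfrac{c_1}3\px(u^3),\qquad Q(f,g)=\px\big(\tfrac a2(fg_{xx}+f_{xx}g)+bf_xg_x\big).
\end{equation}
It is invariant under $(x,t)\mapsto(-x,-t)$ and under the scaling
\begin{equation}\label{SCALE}
u\mapsto\lambda^2u(\lambda x,\lambda^5t).
\end{equation}
For $\lambda\le1$ and $s\geq-1$, the scaling multiplies the $H^s$ norm by at most $\lambda^{1/2}$.

Fix an even $\varphi_0\in C_c^\infty(-2,2)$ with $0\le\varphi_0\le1$ and $\varphi_0=1$ on $[-1,1]$. For dyadic $N$, let $P_{\le N}$ have symbol $\varphi_0(\xi/N)$, and put $\dot P_N=P_{\le N}-P_{\le N/2}$. Set $P_1=P_{\le1}$ and $P_N=\dot P_N$ for $N>1$.

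We write $\Pi_N$ for any multiplier with symbol $\varphi(\xi/N)$, where $\varphi\in C_c^\infty(\{\frac14<|\xi|<4\})$. The function $\varphi$ may change at each occurrence, and constants depend on finitely many of its derivatives. The symbol of $\Pi_1$ may be any element of $C_c^\infty(-4,4)$, except in Lemma \ref{TRI} and in the outer position of \eqref{E5} and \eqref{V3}.

Let $\phi(x)$ be real, with $\operatorname{supp}\hat\phi\subset[-4,4]$ and $\|\phi\|_2\lesssim\delta$, where $\delta$ is small. Define
\[
B=\tfrac a2(\phi\,\px^3+\px^3\phi),\qquad A=\px^5+B,\qquad S(t)=e^{tA},
\]
where $\phi$ acts by multiplication. By the Kato--Rellich theorem, $A$ is skew-adjoint with domain $H^5$. So $S(t)$ is unitary on $L^2$ and preserves $H^\infty$. In this section, time norms are taken over $[0,2]$.

Let $\Phi'=\phi$, and fix a real $\gamma\in C^\infty(\R)$ with $\gamma(\xi)=a/(5\xi)$ for $|\xi|\geq1/4$. The gauge is
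\[
Gf(x)=\frac1{\sqrt{2\pi}}\int e_\xi(x)\hat f(\xi)\,d\xi,\qquad e_\xi(x)=e^{i(x\xi+\Phi(x)\gamma(\xi))}.
\]
We also put
\[
\vartheta=\frac{\Phi(x)-\Phi(y)}{x-y}=O(\delta),\qquad\Psi(x)=\sup_y\,\jb y^{-1}\sum_{k\le4}|\phi^{(k)}(x-y)|.
\]
By the Sobolev inequality, $\|\Psi\|_2+\|\Psi\|_\infty\lesssim\delta$.

\begin{lemma}\label{GAUGE}
The operator $G$ is bounded on $L^2$. For each $f\in L^2$ there are $g_0,g$ with $\|g_0\|_2+\|g\|_{L^1_tL^2_x}\lesssim\|f\|_2$ and
\begin{equation}\label{REP}
S(t)f=Ge^{t\px^5}\Big(g_0+\int_0^tg(t')\,dt'\Big),\qquad0\le t\le2.
\end{equation}
Moreover, for $N>1$ and $x\in\R$,
\begin{equation}\label{COMM}
\big\|[\Pi_N,G]e^{t\px^5}f(x)\big\|_{L^2_t}\lesssim N^{-4}\Psi(x)\|f\|_2.
\end{equation}
\end{lemma}

\begin{proof}
The kernel of $GP_{\le K}G^*$ is $\frac1{2\pi}\int e^{i(x-y)(\xi+\vartheta\gamma(\xi))}\varphi_0(\xi/K)\,d\xi$. Substitute $\eta=\xi+\vartheta\gamma(\xi)$. The amplitude becomes $\varphi_0(\eta/K)$ plus an error which, with two derivatives, is $O(\delta\jb\eta^{-2})$ uniformly in $K\geq1$. Thus $GP_{\le K}G^*-P_{\le K}$ has kernel $O(\delta\jb{x-y}^{-2})$. Letting $K\to\infty$, we see that $G$ is bounded and $\|GG^*-1\|\lesssim\delta$. So $G$ has the bounded right inverse $G^\dagger=G^*(GG^*)^{-1}$.

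Plancherel's theorem in $t$ for $|\xi|\geq1$, and Cauchy--Schwarz for $|\xi|\le1$, give
\begin{equation}\label{PL}
\Big\|\int e^{it\xi^5}r(\xi)\hat f(\xi)\,d\xi\Big\|_{L^2_t}\lesssim\|\jb\xi^{-2}r\|_\infty\|f\|_2.
\end{equation}
By differentiation,
\[
e_\xi^{-1}(A-i\xi^5)e_\xi=i\phi\,(5\xi^4\gamma(\xi)-a\xi^3)+O(\Psi\jb\xi^2)=O(\Psi\jb\xi^2).
\]
Hence $\mathcal Ef=(A-\pt)Ge^{t\px^5}f$ satisfies $\|\mathcal Ef\|_{L^2_{t,x}}\lesssim\delta\|f\|_2$. Set $g_0=G^\dagger f$ and solve
\[
g(t)=e^{-t\px^5}G^\dagger\Big([\mathcal Eg_0](t)+\int_0^t[\mathcal Eg(t')](t)\,dt'\Big)
\]
by contraction in $L^1_tL^2_x$. The right side of \eqref{REP} is then a $C_tL^2$ solution of $\pt u=Au$ with data $f$. This proves \eqref{REP}.

Let $k_N$ be the kernel of $\Pi_N$. Then
\[
e_\xi^{-1}\Pi_Ne_\xi-\varphi(\xi/N)=\int k_N(y)e^{-iy\xi}\big(e^{i(\Phi(x-y)-\Phi(x))\gamma(\xi)}-1\big)\,dy.
\]
For $|\xi|\geq N/8$ this is $O(\Psi N^{-1}|\xi|^{-1})$. For $|\xi|<N/8$ all moments of $k_N(y)e^{-iy\xi}$ vanish, and Taylor's formula with a fourth order remainder gives $O(\Psi N^{-4})$. Both bounds are $O(\Psi N^{-4}\jb\xi^2)$, so \eqref{PL} gives \eqref{COMM}.
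\end{proof}

\begin{lemma}\label{LIN}
Let $u=S(t)f$ and $v=S(t)g$ with $\|f\|_2,\|g\|_2\le1$. For $N\geq1$,
\begin{align}
\|\Pi_Nu\|_{L^\infty_xL^2_t}&\lesssim N^{-2},\label{E1}\\
N^{-1}\|\Pi_NBu\|_{L^2_{t,x}}+\|[\Pi_N,B]u\|_{L^2_{t,x}}&\lesssim\delta,\label{E2}\\
\|\Pi_Nu\|_{L^4_{t,x}}&\lesssim N^{-3/8},\label{E3}\\
\|\Pi_Mu\,\Pi_Nv\|_{L^2_{t,x}}&\lesssim\begin{cases}N^{-2},&M\le1,\\N^{-3/2},&1<M\ll N,\end{cases}\label{E4}\\
\|\Pi_M(\Pi_Nu\,\Pi_{N'}v)\|_{L^2_{t,x}}&\lesssim(MN^3)^{-1/2},\qquad0<M\ll N\sim N'.\label{E5}
\end{align}
\end{lemma}

\begin{proof}
By Bernstein's inequality we may assume that $N$ is large. By \eqref{REP} and Minkowski's inequality, in \eqref{E1}, \eqref{E3} and \eqref{E5} we may replace $S(t)$ by $Ge^{t\px^5}$. We may then move $\Pi_N$ and $\Pi_{N'}$ to the right of $G$. Indeed, the commutator is $O(N^{-4})$ in $L^2_{t,x}\cap L^\infty_xL^2_t$ by \eqref{COMM}, and each of its two terms is $O(N^{1/2})$ in $L^\infty_{t,x}$.

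Now \eqref{E1} follows from \eqref{PL}. In \eqref{E2} only frequencies $\sim N$ of $u$ contribute. We put these in $L^\infty_xL^2_t$ and the coefficients of $B$ in $L^2_x$. For the term $[\Pi_N,\phi]\px^3$, the inequality $\|\phi(\cdot-y)-\phi\|_2\lesssim\delta|y|$ supplies the extra factor $N^{-1}$.

\underline{Proof of \eqref{E3}.} With $\tau=\xi^5$, write $G\Pi_Ne^{t\px^5}f=\mathcal U(x)h$. Here $\|h\|_{L^2_t(\R)}\lesssim N^{-2}$, and $\mathcal U(x)$ is the multiplier in $t$ with symbol $e_\xi(x)\varphi(\xi/N)$. The kernel of $\mathcal U(x)\mathcal U(y)^*$ has the phase
\[
t\tau+(x-y)\big(\tau^{1/5}+\tfrac a5\vartheta\tau^{-1/5}\big),
\]
whose second derivative has size $|x-y|N^{-9}$. By van der Corput's lemma the kernel is $O(N^{9/2}|x-y|^{-1/2})$. The $TT^*$ argument with the Hardy--Littlewood--Sobolev inequality gives $\|\mathcal Uh\|_{L^6_{t,x}}\lesssim N^{3/2}\|h\|_2\lesssim N^{-1/2}$. Interpolate this with the $L^2_{t,x}$ bound.

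\underline{Proof of \eqref{E4}.} If $M\le1$, then $\Pi_MA$ is bounded on $L^2$. So $\|\Pi_Mu\|_{L^2_xL^\infty_t}\lesssim1$, and \eqref{E1} applies. If $1<M\ll N$, then by \eqref{E2} the functions $(\pt-\px^5)\Pi_Mu$ and $(\pt-\px^5)\Pi_Nv$ are $O(N)$ in $L^2_{t,x}$. Split $[0,2]$ into $O(N)$ intervals of length at most $1/N$ on which both are $O(N^{1/2})$ in $L^2_{t,x}$, and hence $O(1)$ in $L^1_tL^2_x$. On each interval, Duhamel's formula and the usual bilinear estimate for $e^{t\px^5}$ bound the product by $CN^{-2}$. Now sum the squares.

\underline{Proof of \eqref{E5}.} Before making the reductions above, split both factors according to the sign of the frequency. Equal signs contribute nothing, since $M\ll N$. We must therefore estimate $\Pi_MW$, where
\[
W=\iint e^{it(\xi_1^5+\xi_2^5)}e_{\xi_1}(x)e_{\xi_2}(x)\hat f(\xi_1)\hat g(\xi_2)\,d\xi_1d\xi_2,\qquad\xi_1\sim N,\quad-\xi_2\sim N.
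\]
Put $\zeta=\xi_1+\xi_2$, $p=\xi_1\xi_2<0$ and $\tau=\xi_1^5+\xi_2^5=\zeta^5-5\zeta^3p+5\zeta p^2$. Then
\[
p=\frac{\zeta^2}2-\Big(\frac\tau{5\zeta}+\frac{\zeta^4}{20}\Big)^{1/2}.
\]
So $(\tau,\zeta)$ are coordinates for $\zeta\neq0$, with Jacobian $5|\xi_1^4-\xi_2^4|\sim|\zeta|N^3$. The part of $W$ with $|\zeta|\sim K\lesssim N$ is
\[
W_K=\iint e^{it\tau}e^{i(x\zeta+\Phi(x)\mu)}H_K(\tau,\zeta)\,d\zeta d\tau,\qquad\mu=\frac{a\zeta}{5p},\qquad\|H_K\|_2\lesssim(KN^3)^{-1/2}.
\]
Fix $\tau$. Where $|\zeta|\sim K$ and $-p\sim N^2$, the formula for $p$ gives $|\partial_\zeta^jp|\lesssim N^2K^{-j}$, and so $|\partial_\zeta^j\mu|\lesssim N^{-2}K^{1-j}$. Insert a smooth cutoff $\chi(\zeta/K,p/N^2)$ to this region, equal to one on the support of $H_K$. The $\zeta$-integral is then an operator whose $TT^*$ kernel is
\[
\int e^{i(x-y)(\zeta+\vartheta\mu)}\chi^2\,d\zeta=O\big(K\jb{K(x-y)}^{-2}\big),
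\]
by two integrations by parts. It is therefore bounded on $L^2$, uniformly in $\tau$ and $K$. Plancherel's theorem in $t$ gives $\|W_K\|_{L^2_{t,x}}\lesssim(KN^3)^{-1/2}$. Differentiating in $x$ inserts the factor $i(\zeta+\phi(x)\mu)$, so also $\|\px W_K\|_{L^2_{t,x}}\lesssim K(KN^3)^{-1/2}$. Hence
\[
\|\Pi_MW\|_{L^2_{t,x}}\lesssim\sum_K\min\{1,K/M\}(KN^3)^{-1/2}\lesssim(MN^3)^{-1/2}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{LWP}}\label{S3}

Let $U^p$ be the atomic space generated by the step functions $\sum_k1_{[t_k,t_{k+1})}f_k$ with $\sum\|f_k\|_2^p\le1$. Let $V^2$ be the space of right-continuous $L^2$-valued functions of bounded $2$-variation that vanish at $-\infty$. Put $\|h\|_{U^p_S}=\|S(-t)h\|_{U^p}$ and $\|h\|_{V_S}=\|S(-t)h\|_{V^2}$. Functions on a time interval $[0,T)$ are extended by zero. We use three facts from \cite[Section 2]{HHK}.
\begin{itemize}
\item $U^2_S\subset V_S\subset U^4_S\subset L^\infty_tL^2_x$.
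\item If $\|h\|_{V_S}\le1$ and $n\geq1$, then $h=h'+h''$ with $\|h'\|_{U^2_S}\lesssim n$ and $\|h''\|_{U^4_S}\lesssim e^{-n}$.
\item For $F\in L^1_tL^2_x$, we have $\|\int_0^tS(t-t')F(t')dt'\|_{U^2_S}\lesssim\sup_{\|h\|_{V_S}\le1}|\iint Fh|$.
\end{itemize}

Testing on atoms shows that Lemma \ref{LIN} holds for $u,v$ in the unit ball of $U^2_S$, and that \eqref{E3} holds in the unit ball of $U^4_S$. Also $\Pi_N$, $N\geq1$, is bounded on $U^2_S$. Indeed, by \eqref{E2} and Duhamel's formula it maps an atom to a bounded multiple of an atom, plus an error of norm $\lesssim\sum_k|t_{k+1}-t_k|^{1/2}\|f_k\|_2\lesssim1$. For $M\le1$ the operators $A\Pi_M$ and $\Pi_MA$ are uniformly bounded, so
\begin{equation}\label{LOW}
\|\Pi_Mh\|_{V_S}\lesssim\|h\|_{V^2},\qquad\|\Pi_Mh\|_{V^2}\lesssim\|h\|_{V_S}\qquad(M\le1).
\end{equation}

Let $\|h_1\|_{V_S},\|h_2\|_{V_S}\le1$ and $N\geq1$. We apply the second fact with $n=C\log2N$, treating $h''$ by Bernstein's inequality. Together with \eqref{E2}--\eqref{E4}, this gives
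\begin{align}
\|\Pi_NBh_1\|_{L^2_{t,x}}&\lesssim N^{9/8},\label{V1}\\
\|\Pi_Mh_1\,\Pi_Nh_2\|_{L^2_{t,x}}&\lesssim\begin{cases}N^{-3/4},&M\lesssim N,\\N^{-5/4},&M\ll N,\\N^{-2}\log^22N,&M\le1.\end{cases}\label{V2}
\end{align}
Moreover, with $r=MN^{3/2}$ and $M\ll N\sim N'$,
\begin{equation}\label{V3}
\|\Pi_M(\Pi_Nh_1\,\Pi_{N'}h_2)\|_{L^2_{t,x}}\lesssim N^{-3/4}\min\{r^{1/2},r^{-1/3}\}.
\end{equation}
For $r\le1$ this is Bernstein's inequality. For $r>1$, take $n=\log3r$, use \eqref{E5} on the product of the two $U^2_S$ parts, and use \eqref{E3} on the other products.

\begin{lemma}\label{TRI}
Let $M=N_1\le N_2\le N_3=N$ with $N_2\sim N\gg1$, and let $r=MN^{3/2}$. If the $h_i$ are supported in $0\le t\le1$ and $\|h_i\|_{V_S}\le1$, then
\[
\Big|\iint\prod_{i=1}^3\Pi_{N_i}h_i\,dxdt\Big|\lesssim\begin{cases}N^{-13/4},&M\geq1,\\N^{-2}\min\{r^{-1/6},r^{-5/6}\},&M\le1.\end{cases}
\]
\end{lemma}

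\begin{proof}
If $M<N^{-7/4}$, then $r<N^{-1/4}$ and the last line of \eqref{V2} suffices. So assume $\Gamma:=MN^4\geq N^{9/4}$. Put
\[
\Theta=N^{-3/4}\ \text{ if }M\sim N,\qquad\Theta=N^{-5/4}+N^{-3/4}\min\{r^{1/2},r^{-1/3}\}\ \text{ if }M\ll N.
\]
By \eqref{V2} and \eqref{V3}, the integral is $O(\Theta)$ if any one $h_i$ is normalized in $L^2_{t,x}$ and the other two in $V_S$. We claim that under our hypotheses it is $O(\Gamma^{-1/2}\Theta)$. This implies the lemma. For $M\geq1$ that is immediate. For $N^{-7/4}\le M\le1$, the second term of $\Theta$ dominates and $\Gamma=rN^{5/2}$, which gives $N^{-2}\min\{1,r^{-5/6}\}$.

Let $h^\flat(t)=\Gamma\int_0^{1/\Gamma}S(t')h(t-t')\,dt'$. Since $\|g(\cdot+\tau)-g\|_{L^2_{t,x}}^2\le|\tau|\|g\|_{V^2}^2$, we have
\[
\|h_i^\flat\|_{V_S}\le1,\qquad\|h_i-h_i^\flat\|_{L^2_{t,x}}\le\Gamma^{-1/2},\qquad\|(\pt-A)h_i^\flat\|_{L^2_{t,x}}\le\Gamma^{1/2}.
\]
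We may thus replace each $h_i$ by $h_i^\flat$. The functions $f_i=\Pi_{N_i}h_i^\flat$ are Lipschitz and compactly supported in $t$. By \eqref{V1}, or trivially if $N_i<1$, they satisfy $\|(\pt-\px^5)f_i\|_{L^2_{t,x}}\lesssim\Gamma^{1/2}$.

On $\xi_1+\xi_2+\xi_3=0$ we have
\[
\xi_1^5+\xi_2^5+\xi_3^5=\Omega:=\tfrac52\xi_1\xi_2\xi_3(\xi_1^2+\xi_2^2+\xi_3^2).
\]
Integrating $\Omega^{-1}\pt(\hat f_1\hat f_2\hat f_3)$ expresses $\iint f_1f_2f_3$ as a sum of three trilinear forms with symbol $i/\Omega$. In each of them one $f_i$ is replaced by $(\pt-\px^5)f_i$. The function $\Gamma/\Omega$ is smooth in the variables $\xi_i/N_i$ on a product of fixed annuli, with uniform bounds. After a cutoff, expand it in a rapidly convergent Fourier series. Each term only modifies the symbols of the $\Pi_{N_i}$, at polynomial cost. The total is $O(\Gamma^{-1}\Gamma^{1/2}\Theta)$, as claimed.
\end{proof}

A \emph{weight} is a positive sequence $(\omega_N)_{N\geq1}$ with $2^{-1/4}\le\omega_{2N}/\omega_N\le C_0$. Constants, and the smallness of $\delta$, may depend on $\omega$ only through $C_0$. On $[0,T)$, $T\le1$, define
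\begin{gather*}
\|f\|_{H^\omega}^2=\sum_{N\geq1}\omega_N^2\|P_Nf\|_2^2,\qquad\|v\|_{X^\omega}^2=\sum_{N\geq1}\omega_N^2\|P_Nv\|_{U^2_S}^2,\\
\|F\|_{Y^\omega}^2=\sum_{N\geq1}\omega_N^2\sup_{\|h\|_{V_S}\le1}\Big|\iint F\,P_Nh\Big|^2,\qquad\|v\|_Z=\sup_{M\le1}M^{-2/3}\|\dot P_Mv\|_{V^2}.
\end{gather*}
We write $X^\sigma$ when $\omega_N=N^\sigma$, and put $\|v\|_*=\|v\|_{X^{-1/4}}+\|v\|_Z$. Note that $X^\omega\subset L^\infty_tH^\omega$ and $L^1_tH^\omega\subset Y^\omega$. For smooth $w$,
\begin{equation}\label{DUH}
\|w\|_{X^\omega}\lesssim\|w(0)\|_{H^\omega}+\|(\pt-A)w\|_{Y^\omega}.
\end{equation}
To see this, apply Duhamel's formula to $P_Nw$. By \eqref{E2} the terms $[P_N,B]w$ contribute $O(\delta\|w\|_{X^\omega})$, which is absorbed.

\begin{lemma}\label{NONLIN}
For smooth functions,
\begin{align}
\|Q(v_1,v_2)\|_{Y^\omega}&\lesssim\|v_1\|_*\|v_2\|_{X^\omega}+\|v_1\|_{X^\omega}\|v_2\|_*,\label{N1}\\
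\|\px(v_1v_2v_3)\|_{Y^\omega}&\lesssim\sum_i\|v_i\|_{X^\omega}\prod_{j\neq i}\|v_j\|_{X^{-1/4}},\label{N2}\\
\|2Q(\phi,v)-Bv\|_{Y^\omega}&\lesssim\delta\|v\|_{X^\omega}.\label{N3}
\end{align}
The $Z$ norms of $\int_0^tQ(v_1,v_2)\,dt'$ and $\int_0^t\px(v_1v_2v_3)\,dt'$ are $\lesssim\prod_j\|v_j\|_{X^{-1/4}}$.
\end{lemma}

\begin{proof}
The operator in \eqref{N3} has order two, and its coefficients are multiples of derivatives of $\phi$. So \eqref{E1} bounds its output in $L^2_tH^\omega$.

For \eqref{N1}, pair $Q(P_{N_1}v_1,P_{N}v_2)$ with $P_{N_0}h$. By symmetry let $N_1\le N$. The case $N\lesssim1$ follows from Bernstein's inequality. For $N\gg1$ the derivatives contribute at most $CN_0N^2$, and we apply Lemma \ref{TRI}. Put $d_N=\omega_N\|P_Nv_2\|_{U^2_S}$. After multiplication by $\omega_{N_0}$, the contributions are as follows.

If $N_0\sim N$ and $N_1>1$, we get $(N_1/N)^{1/4}\|v_1\|_{X^{-1/4}}d_N$.

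If $N_0\sim N$ and $N_1=1$, we split $P_1v_1=\sum_{M\le1}\dot P_Mv_1$ and use \eqref{LOW}. Since $NM^{2/3}=r^{2/3}$, we get
\[
\sum_{M\le1}\min\{r^{1/2},r^{-1/6}\}\|v_1\|_Zd_N\lesssim\|v_1\|_Zd_N.
\]

If $1<N_0\ll N\sim N_1$, we use $\omega_{N_0}\le(N/N_0)^{1/4}\omega_N$ and get $(N_0/N)^{3/4}\|v_1\|_{X^{-1/4}}d_N$.

These three cases are summed by Schur's test. In the remaining case $N_0=1\ll N\sim N_1$, we split $P_1h=\sum_{M\le1}\dot P_Mh$. Lemma \ref{TRI} and the identity $Mr^{-1/3}=M^{2/3}N^{-1/2}$ give
\begin{equation}\label{HHL}
\Big|\iint Q(P_{N_1}v_1,P_Nv_2)\,\Pi_Mh\Big|\lesssim M^{2/3}N^{-1/2}\|P_{N_1}v_1\|_{U^2_S}\|P_Nv_2\|_{U^2_S}\|h\|_{V_S}.
\end{equation}
Sum in $M$, and then in $N$ by Cauchy--Schwarz, using $\omega_1N^{-1/4}\le\omega_N$.

For \eqref{N2}, let the input frequencies be $1\le N_1\le N_2\le N_3$, and let $N_0\lesssim N_3$ be the output frequency. Two of the four frequencies are $\sim N_3$. Pair each of these factors with one of the other two, and use the first line of \eqref{V2}. This gives the constant $N_0N_3^{-3/2}$. The sum converges because
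\[
\omega_{N_0}N_0N_3^{-3/2}(N_1N_2)^{1/4}\lesssim\omega_{N_3}(N_0/N_3)^{3/4}(N_1N_2/N_3^2)^{1/4}.
\]

Finally, $\|\dot P_M\int_0^tF\|_{V^2}\lesssim\sup|\iint F\,\dot P_Mh|$, where $h$ ranges over $U^2$ atoms. For these, $\|\dot P_Mh\|_{V_S}\lesssim1$ by \eqref{LOW}. Quadratic terms with high input frequencies are covered by \eqref{HHL}. For bounded input frequencies, and in the cubic estimate just proved, the outer derivative supplies a factor $M\le M^{2/3}$.
\end{proof}

We now turn to the proof of Theorem \ref{LWP}. By \eqref{SCALE} and time reversal, it suffices to treat $\|u_0\|_{H^{-1/4}}\le\delta$ on $[0,1]$. Let $u_0\in H^\infty$ and choose
\[
\phi=P_{\le2}u_0.
\]
Then \eqref{DIV} becomes $(\pt-A)u=F(u)$, where
\[
F(u)=Q(u-\phi,u-\phi)+\big(2Q(\phi,u)-Bu\big)-Q(\phi,\phi)-\tfrac{c_1}3\px(u^3).
\]
By \eqref{DUH}, $\|\phi\|_{X^\omega}\lesssim\|\phi\|_{H^\omega}$. So Lemma \ref{NONLIN} shows that every smooth $u$ with $\|u-\phi\|_*\le1$, whether or not it is a solution, satisfies
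\begin{equation}\label{TAME}
\|F(u)\|_{Y^\omega}\lesssim(\delta+\|u-\phi\|_*)(\|u\|_{X^\omega}+\|\phi\|_{H^\omega}).
\end{equation}

Let $u$ be the smooth solution on $[0,T]$, $T\le1$. Since $\dot P_M(u_0-\phi)=0$ for $M\le1$, we may integrate \eqref{DIV} in time and apply Lemma \ref{NONLIN}. As long as $\|u-\phi\|_*\le1$, this gives $\|u-\phi\|_Z\lesssim\|u\|_{X^{-1/4}}$. With \eqref{DUH} and \eqref{TAME} we obtain
\[
\|u-\phi\|_*\lesssim\delta+(\delta+\|u-\phi\|_*)^2.
\]
The left side is continuous in $T$ and is $O(\delta)$ as $T\to0$. Indeed, for a fixed smooth solution, $\|(\pt-A)P_Nu\|_2$ decays rapidly in $N$ and $\|\pt\dot P_Mu\|_2=O(M)$, uniformly in $t$. A continuity argument and another use of \eqref{TAME} yield
\begin{equation}\label{APR}
\|u-\phi\|_*\lesssim\delta,\qquad\|u\|_{X^\omega}\lesssim\|u_0\|_{H^\omega}.
\end{equation}
Taking $\omega_N=N^4$ and using Theorem B, we see that $u$ exists on $[0,1]$. The size of $\delta$ in \eqref{APR} depends on $C_0$. However, once the $H^{-1/4}$ norm is bounded on $[0,1]$, we can rescale further and iterate. Thus, for one fixed $\delta$ and every weight,
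\begin{equation}\label{PERS}
\sup_{0\le t\le1}\|u(t)\|_{H^\omega}\le C(C_0)\|u_0\|_{H^\omega}.
\end{equation}

If two such solutions $u,u'$ have the same $\phi$, Lemma \ref{NONLIN} applied to their difference gives $\|u-u'\|_*\lesssim\|u_0-u_0'\|_{H^{-1/4}}+\delta\|u-u'\|_*$. Hence
\begin{equation}\label{LIP}
\|u-u'\|_{L^\infty_tH^{-1/4}}\lesssim\|u_0-u_0'\|_{H^{-1/4}}.
\end{equation}

Now let $u_0^n\in H^\infty$ converge in $H^s$, with $\|u_0^n\|_{H^{-1/4}}\le\delta$. Let $u^n$ and $u^{n,K}$ be the solutions with data $u_0^n$ and $P_{\le K}u_0^n$, where $K\geq4$. These two have the same $\phi$. By \eqref{LIP}, $u^{n,K}\to u^n$ in $C_tH^{-1/4}$ as $K\to\infty$, uniformly in $n$. For fixed $K$, the sequence $u^{n,K}$ converges in $C_tH^4$, by Theorem B and \eqref{PERS}. So $u^n$ is Cauchy in $C_tH^{-1/4}$.

The data are bounded in $H^\omega$ for some weight with $N^{-s}\omega_N\to\infty$. By \eqref{PERS} the convergence therefore holds in $C_tH^s$. This gives the unique continuous extension.

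By \eqref{E1} and \eqref{APR}, $\|P_Nu^n\|_{L^2_tH^1(I)}\lesssim_IN^{-3/4}$ for bounded intervals $I$. So $u^n$ converges in $L^2_tH^1_{\rm loc}$ and, by interpolation, in $L^3_{\rm loc}$. We may thus pass to the limit in \eqref{DIV}, after writing $uu_{xx}=\frac12(u^2)_{xx}-u_x^2$. If $c_2=2c_3$, the $L^2$ norm is conserved and the local result iterates. This completes the proof of Theorem \ref{LWP}.

\section{A Weighted Energy Lemma}\label{S4}

Fix $0<\epsilon\le1$, $\nu\geq0$ and $0<t_1\le1$. Constants may now depend on $\epsilon$, but never on $\nu$ or $t_1$. Put
\[
\Lambda=(1+\nu)^{1/4},\qquad L=\epsilon+\nu t_1,\qquad\text{so that}\qquad t_1/L\lesssim\Lambda^{-4}.
\]
Our cutoffs vary on the scale $L$, and this choice produces the optimal power of $\nu$. For $0\le\theta\le1$, set
\begin{gather*}
J_\theta(t)=(\theta L-2\nu t,\infty),\qquad I_\theta(t)=(\theta L-2\nu t,(4-\theta)L-2\nu t),\\
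\Omega_\theta=\{(x,t):0\le t\le t_1,\ x\in J_\theta(t)\}.
\end{gather*}
Note that $J_1(t_1)=(\epsilon-\nu t_1,\infty)$.

A half-line admits a single extension operator which is bounded on every $H^\sigma$ \cite{Ry}. By a partition of unity the same holds, uniformly, for intervals of length at least $\epsilon$. So the Sobolev and interpolation inequalities hold uniformly on such intervals.

Let $y$ be smooth and real, with $\sup_t\|y(t)\|_{H^s}\lesssim m$. We say that $p(x,t)$ is \emph{of order below $k$} if
\[
\int_I|p(x,t)|\,dx\le\mu\|y(t)\|_{H^k(I)}^2+C\mu^{-C}m^2
\]
for all $t$, all $0<\mu\le1$ and all intervals with $|I|\geq\epsilon$. For example, if $k>s$, $i\le k$ and $j<k$, then $\px^iy\,\px^jy$ times a bounded function is of order below $k$. We shall also use the identity
\begin{equation}\label{KATO}
2z\px^5z=\px\mathcal J(z),\qquad\mathcal J(z)=5z_{xx}^2-5\px^2(z_x^2)+\px^4(z^2).
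\end{equation}

\begin{lemma}\label{ENERGY}
Let $k>s$ be a nonnegative integer, and let $0\le\theta_0<\theta_1\le1$. Suppose that in $\Omega_{\theta_0}$
\begin{equation}\label{CONS}
\pt\big((\px^ky)^2+p\big)=5\px\big((\px^{k+2}y)^2\big)+\sum_{j=1}^{j_0}\px^jq_j,
\end{equation}
where $p$ is of order below $k$ and each $q_j$ is of order below $k+2$. Then
\[
E(\theta)=\sup_{0\le t\le t_1}\|y(t)\|^2_{H^k(J_\theta(t))}+\frac1L\int_0^{t_1}\|y(t)\|^2_{H^{k+2}(I_\theta(t))}\,dt
\]
satisfies
\[
E(\theta_1)\lesssim(\theta_1-\theta_0)^{-C}E_0,\qquad E_0=\|y(0)\|^2_{H^k(J_{\theta_0}(0))}+\Lambda^{2(k-s)}m^2.
\]
\end{lemma}

\begin{proof}
Let $\theta_0\le\theta<\theta'\le\theta_1$ and $d=\theta'-\theta$. Choose a nondecreasing $\chi$ which vanishes on $(-\infty,\theta]$, with $\chi'$ supported in $[\theta,4-\theta]$. We may arrange that $\chi(\theta')\geq1$, that $\chi'\geq1$ on $[\theta',4-\theta']$, and that $|\chi^{(j)}|\lesssim d^{-j}$ for $j\geq0$. Let $\psi=\chi((x+2\nu t)/L)$ and $\rho=(\px^ky)^2+p$. Then
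\[
\frac d{dt}\int\psi\rho\,dx+5\int\psi_x(\px^{k+2}y)^2\,dx=\int\Big(2\nu\psi_x\rho+\sum_j(-1)^jq_j\px^j\psi\Big)dx.
\]
For $j\geq1$, the function $\px^j\psi$ is $O(d^{-j}/L)$ and vanishes outside $I=I_\theta(t)$. By interpolation,
\[
\nu\int_I|\rho|\lesssim\Lambda^4\big(\|y\|^2_{H^k(I)}+m^2\big)\lesssim\mu\|y\|^2_{H^{k+2}(I)}+\mu^{-C}\Lambda^{2(k+2-s)}m^2.
\]
Integrate in time and use $t_1/L\lesssim\Lambda^{-4}$. The term $\int\psi p$ is controlled by the hypothesis on $p$. Each norm in $E(\theta')$ is controlled by its highest derivative and $m$. We find
\[
E(\theta')\le Cd^{-C}\big(\mu E(\theta)+\mu^{-C}E_0\big).
\]
Choosing $\mu$, we get $E(\theta')\le\frac12E(\theta)+C'd^{-C'}E_0$. As in \cite{GG}, iterate this from $\theta_1$ toward $\theta_0$ with gaps $(1-\lambda)\lambda^i(\theta_1-\theta_0)$, where $\lambda<1$ and $\lambda^{-C'}<2$. Since $E(\theta_0)<\infty$, the lemma follows.
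\end{proof}

We next reduce Theorem \ref{PROP} to a statement about small smooth solutions. Let $s_0=-1/4$ in case (i) and $s_0=-1$ in case (ii).

\begin{proposition}\label{SMALL}
Let $u$ be a smooth solution on $[0,1]$. If $\|u_0\|_{H^{s_0}}$ is below a fixed small constant, then
\begin{equation}\label{P0}
\sup_{0\le t\le1}\|u(t)\|_{H^\sigma}\lesssim_\sigma\|u_0\|_{H^\sigma},\qquad\sigma\geq s_0.
\end{equation}
Let $l>s\geq s_0$, $m=\|u_0\|_{H^s}$ and $D=\|u_0\|_{H^l(0,\infty)}$. There is $\delta=\delta(s,l)>0$, independent of $\epsilon$, such that $m\le\delta$ implies
\begin{align}
\|u(t_1)\|_{H^l(\epsilon-\nu t_1,\infty)}&\lesssim D+\Lambda^{l-s}m,\label{P1}\\
\|u\|_{L^2([0,1];H^{l+2}(\epsilon,3\epsilon))}&\lesssim D+m.\label{P2}
\end{align}
\end{proposition}

Let us deduce Theorem \ref{PROP}. Convolve $u_0$ with a mollifier supported in $(-1/n,0)$ and multiply by $\varphi_0(x/n)$. The resulting Schwartz functions converge to $u_0$ in $H^s$, and their $H^l(x_0,\infty)$ norms are $\lesssim\|u_0\|_{H^l(x_0,\infty)}$. The solutions converge in $C_tH^{-1}$. By lower semicontinuity and Fatou's lemma, we may assume that $u$ is smooth.

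By \eqref{P0} and scaling, $\sup_{[0,T]}\|u\|_{H^s}\le c\|u_0\|_{H^s}$. In case (ii) we use here that \eqref{P0} will be proved for all times. After a further scaling, $\|u(t)\|_{H^s}\le\delta$ throughout, and the time interval is a finite union of unit intervals. Applying \eqref{P1} on these in turn, with a smaller $\epsilon$, gives \eqref{MAIN}.

For \eqref{SMOOTH}, subdivide the unit intervals into intervals $[t_j,t_{j+1}]$ with $\nu(t_{j+1}-t_j)\le\epsilon/4$. By \eqref{MAIN}, $u(t_j)$ is bounded in $H^l(x_0+\epsilon/2-\nu t_j,\infty)$. For $t\in[t_j,t_{j+1}]$, the window in \eqref{SMOOTH} stays in a fixed compact subset of this half-line. So finitely many translates of \eqref{P2} suffice.

In the next two sections $\tilde u_0\in H^\infty$ denotes a real extension of $u_0|_{(0,\infty)}$ with
\[
\|\tilde u_0\|_{H^s}\lesssim m,\qquad\|\tilde u_0\|_{H^l}\lesssim D.
\]
We let $\chi(x)$ be a cutoff supported in $J_{1/2}(t_1)$ and equal to one on $J_1(t_1)$, with derivatives bounded in terms of $\epsilon$. When proving \eqref{P2} we take $\nu=0$ and $t_1=1$, and use instead a cutoff $\eta\in C_c^\infty(I_{1/2})$ equal to one on $I_1=(\epsilon,3\epsilon)$.

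\section{Proof of Theorem \ref{PROP} for General Coefficients}\label{S5}

We prove Proposition \ref{SMALL} in case (i). The bound \eqref{P0} is contained in \eqref{PERS}. Keep $\phi=P_{\le2}u_0$, take all norms on $[0,t_1)$, and fix an integer $\alpha>l-s$.

\begin{lemma}\label{INT}
Let $0\le\theta<\theta'\le1$. Let $w$ be smooth and real with $\sup_t\|w\|_{H^s}\lesssim m$. Suppose that $\pt w=Aw$ in $\Omega_\theta$ and $w(0)=0$ on $J_\theta(0)$. Then there is a cutoff $\psi$, equal to one on $\Omega_{\theta'}$, with
\[
\|\psi w\|_{X^{s+\alpha}}\lesssim(\theta'-\theta)^{-C}\Lambda^\alpha m.
\]
\end{lemma}

\begin{proof}
Let $d=\theta'-\theta$ and $\theta''=\theta+d/2$. Choose an integer $i$ with $k=5i\geq s+\alpha+4$. The function $z=A^iw$ solves $\pt z=Az$ in $\Omega_\theta$. It equals $\px^kw$ plus lower derivatives of $w$, with coefficients that are bounded together with their derivatives. We have
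\[
2zBz=a\,\px\big(z(\phi z)_{xx}-z_x(\phi z)_x+\phi zz_{xx}\big).
\]
With \eqref{KATO}, this shows that the equation for $\pt(z^2)$ has the form \eqref{CONS} with $y=w$. Lemma \ref{ENERGY} and interpolation give
\[
\|w(t)\|_{H^\sigma(J_{\theta''}(t))}\lesssim d^{-C}\Lambda^{\sigma-s}m,\qquad s\le\sigma\le k.
\]
Take $\psi$ to be a function of $(x+2\nu t)/L$, supported in $\Omega_{\theta''}$. Then $(\psi w)(0)=0$ and
\[
(\pt-A)(\psi w)=2\nu\psi_xw-[A,\psi]w.
\]
The commutator has order four. Its coefficients and their derivatives are $O(d^{-C}/L)$. The $L^1_tH^{s+\alpha}$ norm of the right side is therefore $\lesssim d^{-C}(t_1/L)\Lambda^{\alpha+4}m\lesssim d^{-C}\Lambda^\alpha m$. Now apply \eqref{DUH}.
\end{proof}

Choose a real $\varrho\in C_c^\infty(-1,0)$ with integral one and vanishing moments of orders $1,\dots,\alpha$. For $\kappa\geq1$, let $R_\kappa$ be convolution with $\kappa\varrho(\kappa x)$. Then $R_\kappa f(x)$ depends only on $f|_{(x,\infty)}$. The boundedness of $\Pi_N$ on $U^2_S$ and \eqref{LOW} give
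\begin{equation}\label{MOLL}
\begin{gathered}
\|R_\kappa f\|_{X^{s+\alpha}}\lesssim\min\{\|f\|_{X^{s+\alpha}},\kappa^\alpha\|f\|_{X^s}\},\\
\|(1-R_\kappa)f\|_{X^s}+\|(1-R_\kappa)f\|_Z\lesssim\min\{\|f\|_{X^s},\kappa^{-\alpha}\|f\|_{X^{s+\alpha}}\}.
\end{gathered}
\end{equation}

Fix a dyadic $K\geq2\Lambda$, and define $n\geq1$ by $2^n\Lambda\le K<2^{n+1}\Lambda$. Let
\[
\theta_j=\frac j{2n},\qquad\omega_N=N^s\min\{1,N/K\}^\alpha.
\]
This is a weight with $C_0$ independent of $K$. Starting from $u^0=u$, we construct smooth real functions $u^1,\dots,u^n$ such that
\begin{equation}\label{IND}
u^j=u\ \text{ in }\Omega_{\theta_j},\qquad\|u^j-u\|_{X^s}+\|u^j-u\|_Z\le C_1m.
\end{equation}

Given $u^j$, let $v$ solve the linear problem
\[
(\pt-A)v=F(u^j),\qquad v(0)=\tilde u_0,
\]
and put $w=u-v$. By \eqref{DUH}, \eqref{TAME}, \eqref{APR} and \eqref{IND},
\[
\|w\|_{X^s}\le Cm+C(C_1)\delta m\le(C+1)m,
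\]
where $C$ does not depend on $C_1$, and $\delta$ is small in terms of $C_1$. Since $F$ is a differential expression, $F(u^j)=F(u)$ in $\Omega_{\theta_j}$. Thus Lemma \ref{INT} applies to $w$. It provides $\psi$, equal to one on $\Omega_{\theta_{j+1}}$, with
\[
\|\psi w\|_{X^{s+\alpha}}\le\kappa^\alpha m,\qquad\kappa:=C_\epsilon n^{C}\Lambda.
\]
Define
\[
u^{j+1}=u-(1-R_\kappa)\big((1-\psi)w\big)=v+R_\kappa w+(1-R_\kappa)(\psi w).
\]
The first formula and the support of $\varrho$ give $u^{j+1}=u$ in $\Omega_{\theta_{j+1}}$. With \eqref{MOLL}, it also bounds the norms in \eqref{IND} by a multiple of $m$ which depends neither on $C_1$ nor on $\epsilon$. We take $C_1$ to be this multiple, and the induction closes.

The second formula and \eqref{MOLL} give $\|u^{j+1}-v\|_{X^{s+\alpha}}\lesssim\kappa^\alpha m$. Note that $\omega_N\le K^{-\alpha}N^{s+\alpha}$; in particular $\|\phi\|_{H^\omega}\lesssim K^{-\alpha}m$. Estimating $v$ in $X^\omega$ by \eqref{DUH} and \eqref{TAME}, we obtain
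\[
\|u^{j+1}\|_{X^\omega}\le C\delta\|u^j\|_{X^\omega}+C\|\tilde u_0\|_{H^\omega}+C(\kappa/K)^\alpha m,
\]
with $C$ independent of $\epsilon$. Take $\delta$ so small that $C\delta\le2^{-\alpha}$. Since $\|u^0\|_{X^\omega}\lesssim m$, iteration gives
\begin{equation}\label{FIN}
a_K:=\|u^n\|_{X^\omega}\lesssim\|\tilde u_0\|_{H^\omega}+n^C2^{-n\alpha}m.
\end{equation}
Because $0<l-s<\alpha$, we have $\sum_KK^{2(l-s)}\min\{1,N/K\}^{2\alpha}\lesssim N^{2(l-s)}$. So \eqref{FIN} implies
\begin{equation}\label{SUMK}
\sum_{K\geq2\Lambda}K^{2(l-s)}a_K^2\lesssim D^2+\Lambda^{2(l-s)}m^2.
\end{equation}

Now $u^n=u$ in $\Omega_{1/2}$. Unless $N\sim K$, the operators $P_K\chi P_N$ and $P_K\eta P_N$ have norm $O(\max\{K,N\}^{-k})$ on $L^2$ for every $k$. Hence
\[
K^s\|P_K(\chi u(t_1))\|_2\lesssim a_K,\qquad K^{s+2}\|P_K(\eta u)\|_{L^2_{t,x}}\lesssim a_K.
\]
In the second inequality $\nu=0$, and we used \eqref{E1} for $N\sim K$. The frequencies $K<2\Lambda$ contribute $O(\Lambda^{l-s}m)$ by \eqref{P0}. Therefore \eqref{SUMK} yields \eqref{P1} and \eqref{P2}. This completes the proof of Theorem \ref{PROP}(i).

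\section{Proof of Theorem \ref{PROP} for the Integrable Equation}\label{S6}

For $|\beta|\le1$, define the Gardner map $\mathcal M_\beta y=y-\beta y_x+\beta^2y^2$ and
\[
\mathcal G_\beta(y)=\px\big(\px^4y-10(y+\beta^2y^2)y_{xx}-5(1+2\beta^2y)y_x^2+10y^3+15\beta^2y^4+6\beta^4y^5\big).
\]
Equation \eqref{KDV5} is $\pt u=\mathcal G_0(u)$. For $u=\mathcal M_\beta y$ one has the classical identity
\begin{equation}\label{MIURA}
\pt u-\mathcal G_0(u)=(1-\beta\px+2\beta^2y)\big(\pt y-\mathcal G_\beta(y)\big),
\end{equation}
which can be checked by expansion; see also \cite{KKL}. For $0<\beta\le1$, let
\[
\mathcal R_\beta f(x)=(1-\beta\px)^{-1}f(x)=\frac1\beta\int_x^\infty e^{(x-x')/\beta}f(x')\,dx'.
\]

\begin{lemma}\label{INV}
Let $k\geq0$ and $0<\beta\le1$, and let $u\in H^\infty$ satisfy $\|u\|_{H^{-1}}\lesssim\delta$, with $\delta=\delta(k)$ small. There is $y\in H^\infty$ with $\mathcal M_\beta y=u$ and $\beta\|y\|_2\lesssim\delta$, such that
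\[
\|y\|_{H^k}\lesssim\|\mathcal R_\beta u\|_{H^k},\qquad\|y\|_{H^\sigma}\lesssim\|u\|_{H^\sigma}\quad(-1\le\sigma\le k),
\]
uniformly in $\beta$. The restriction of $y$ to $(0,\infty)$ depends only on that of $u$. If $u(t)$ is a smooth solution of \eqref{KDV5} which stays small in $H^{-1}$, then $y(t)$ is a smooth solution of $\pt y=\mathcal G_\beta(y)$.
\end{lemma}

\begin{proof}
We solve $y=\mathcal R_\beta u-\beta^2\mathcal R_\beta(y^2)$. We have $\beta\|\mathcal R_\beta u\|_2\le\|u\|_{H^{-1}}$ and $\|\mathcal R_\beta\|_{L^1\to L^2}\lesssim\beta^{-1/2}$. So the right side is a contraction on a ball $\beta\|y\|_2\le C\delta$. The iterates on $(0,\infty)$ involve only $u|_{(0,\infty)}$. The equation $\beta y_x=y+\beta^2y^2-u$ shows that $y\in H^\infty$.

For $0\le\sigma\le k$,
\[
\beta^2\|\mathcal R_\beta(y^2)\|_{H^\sigma}\lesssim\beta^{3/2}\|\jb\xi^\sigma\widehat{y^2}\|_\infty\lesssim\beta^{3/2}\|y\|_2\|y\|_{H^\sigma}\lesssim\delta\|y\|_{H^\sigma}.
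\]
Thus $\|y\|_{H^\sigma}\lesssim\|\mathcal R_\beta u\|_{H^\sigma}$. For $-1\le\sigma<0$, use $\jb{\beta\xi}\geq(\beta\jb\xi)^\lambda$ with $\lambda=1+\sigma$ and with $\lambda=-\sigma$. This gives
\[
\beta^2\|\mathcal R_\beta(y^2)\|_{H^\sigma}\lesssim\beta^{1-\sigma}\|y\|_2^2\lesssim\delta\beta^{-\sigma}\|\mathcal R_\beta u\|_2\le\delta\|u\|_{H^\sigma}.
\]
Smoothness in $t$ follows from the implicit function theorem. The contraction estimate shows that $1-\beta\px+2\beta^2y$ is injective on $H^1$, so \eqref{MIURA} gives the last claim.
\end{proof}

For $\beta=0$ we simply put $y=u$.

\begin{lemma}\label{DENS}
Let $0\le\beta\le1$, and let $y$ be a smooth solution of $\pt y=\mathcal G_\beta(y)$ with
\[
\sup_t\|y\|_{H^s}\lesssim m\le1,\qquad\sup_t\beta\|y\|_2\lesssim1,
\]
where $s\geq-1$. For every integer $k>s$, an identity \eqref{CONS} as in Lemma \ref{ENERGY} holds on the whole line, with constants independent of $\beta$.
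\end{lemma}

\begin{proof}
Let $\mathcal P_k$ be the span of the monomials $\beta^d\prod_{i=1}^n\px^{\alpha_i}y$ with $d$ even and
\begin{equation}\label{MON}
n\geq3,\qquad0\le d\le n-2,\qquad\textstyle\sum\alpha_i=2k+4-2n+d.
\end{equation}
We claim that there is a formal conservation law $\pt\rho_k=\px j_k$ with
\[
\rho_k-(\px^ky)^2\in\mathcal P_k,\qquad j_k-\mathcal J(\px^ky)\in\mathcal P_{k+2},
\]
in which $\rho_k$ contains no derivative of order above $k$.

We have $\mathcal G_\beta=\px\,\delta H/\delta y$ for
\[
H=\int\tfrac12y_{xx}^2+5(y+\beta^2y^2)y_x^2+\tfrac52y^4+3\beta^2y^5+\beta^4y^6\,dx.
\]
So $2y\mathcal G_\beta(y)$ is a total derivative. Inspecting its monomials and using \eqref{KATO} proves the claim for $\rho_0=y^2$.

Given $\rho_k$, let $\rho_k^0$ be its value at $\beta=0$. This is a conserved density of \eqref{KDV5}. Since $\mathcal G_\beta=\mathcal G_{-\beta}$, identity \eqref{MIURA} shows that
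\[
\rho_{k+1}=\beta^{-2}\big(\tfrac12\rho_k^0(\mathcal M_\beta y)+\tfrac12\rho_k^0(\mathcal M_{-\beta}y)-\rho_k(y)\big)
\]
is conserved, with $j_{k+1}$ obtained from $j_k$ by the same formula. The bracket is an even polynomial in $\beta$ which vanishes at $\beta=0$, so the division is exact. By the parallelogram law the quadratic parts are $(\px^{k+1}y)^2$ and $\mathcal J(\px^{k+1}y)$. Every monomial of $\mathcal M_{\pm\beta}y$ has $d\le n$ and $2n+\sum\alpha_i-d=2$. Hence \eqref{MON} holds, with the new index, after division by $\beta^2$. The claim follows by induction.

Let $k'=k$ or $k+2$. A monomial in $\mathcal P_{k'}$ has $\sum\alpha_i\le2k'-1$; in particular $k'\geq1$ if there is one. By the Leibniz rule it is a sum of terms $\px^jq$, $j\geq0$, where $q$ is a monomial with the same $n,d$, with no more derivatives in total, and with all $\alpha_i\le k'$. It remains to show that such a $q$ is of order below $k'$.

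Order the factors so that $\alpha_1\geq\alpha_2\geq\cdots$; then $\alpha_3\le k'-1$. Put $\sigma_i=\alpha_i$ for $i\le2$ and $\sigma_i=\alpha_i+\frac34$ for $i\geq3$. Put also $\sigma=\frac d{n-2}-1\in[-1,0]$. Then $\sigma\le\sigma_i\le k'$ and
\[
\sum_i(\sigma_i-\sigma)\le2(k'-\sigma)-\tfrac{n-2}4.
\]
The H\"older, Sobolev and interpolation inequalities give, for some $\lambda<2$,
\[
\int_I|q|\lesssim\beta^d\prod_i\|y\|_{H^{\sigma_i}(I)}\lesssim\big(\beta^{1+\sigma}\|y\|_{H^\sigma}\big)^{n-2}\|y\|_{H^\sigma(I)}^{2-\lambda}\|y\|_{H^{k'}(I)}^\lambda.
\]
The first factor is bounded, by interpolation between $H^{-1}$ and $L^2$. Interpolate $H^\sigma(I)$ between $H^{-1}(I)$ and $H^{k'}(I)$. The result is $Cm^{2-\lambda'}\|y\|_{H^{k'}(I)}^{\lambda'}$ with $\lambda'<2$, and Young's inequality finishes the proof.
\end{proof}

We now prove Proposition \ref{SMALL} in case (ii). For dyadic $N\geq1$, let $y_N$ be given by Lemma \ref{INV} with $\beta=1/N$. For any $\zeta(x)$ which is bounded together with its derivatives,
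\[
\zeta^2u=\zeta(\zeta y_N)-\beta\px(\zeta^2y_N)+2\beta\zeta'(\zeta y_N)+\beta^2(\zeta y_N)^2.
\]
Use Bernstein's inequality, the bound $\|\px^k(f^2)\|_1\lesssim\|f\|_2\|f\|_{H^k}$, and $\beta\|y_N\|_2\lesssim1$. For integers $k\geq0$ we get
\begin{equation}\label{REC}
N^k\|P_N(\zeta^2u)\|_2\lesssim\|\zeta y_N\|_{H^k}.
\end{equation}
In the other direction, Plancherel's theorem gives
\begin{equation}\label{SUMN}
\sum_{N\geq1}N^{2(\sigma-k)}\|\mathcal R_{1/N}f\|_{H^k}^2\lesssim\|f\|_{H^\sigma}^2,\qquad k-1<\sigma<k.
\end{equation}

\underline{Proof of \eqref{P0} for all times.} The quantity $\|y_1\|_2\sim\|u\|_{H^{-1}}$ is conserved. A continuity argument gives the case $\sigma=-1$.

For $\sigma>-1$, let $k=\lceil\sigma\rceil$. After scaling we may assume that $\|u_0\|_{H^{-1}}\le\delta(k)$. Integrate the identity of Lemma \ref{DENS}, with $s=-1$, over $\R$. This gives
\[
\|y(t)\|_{H^k}\lesssim\|y(0)\|_{H^k}+\|u_0\|_{H^{-1}},
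\]
uniformly in $\beta$. If $\sigma=k$, take $\beta=0$. Otherwise multiply the square of this bound for $y_N$ by $N^{2(\sigma-k)}$ and sum. The result follows from \eqref{REC} with $\zeta=1$, Lemma \ref{INV} and \eqref{SUMN}.

\underline{Proof of \eqref{P1} and \eqref{P2}.} If $l$ is an integer, apply Lemmas \ref{DENS} and \ref{ENERGY} with $\beta=0$, $k=l$, $\theta_0=0$ and $\theta_1=1$.

Otherwise let $k=\lceil l\rceil$. By \eqref{P0} and Lemma \ref{INV}, $\sup_t\|y_N\|_{H^s}\lesssim m$. On $(0,\infty)$, the function $y_N(0)$ agrees with the one that Lemma \ref{INV} associates with $\tilde u_0$. Lemmas \ref{DENS} and \ref{ENERGY} therefore give, for $y=y_N$,
\[
E(1/2)\lesssim\|\mathcal R_{1/N}\tilde u_0\|_{H^k}^2+\Lambda^{2(k-s)}m^2.
\]
Multiply by $N^{2(l-k)}$ and sum over $N\geq\Lambda$. By \eqref{REC} and \eqref{SUMN},
\[
\sum_{N\geq\Lambda}N^{2l}\|P_N(\chi^2u(t_1))\|_2^2\lesssim D^2+\Lambda^{2(l-s)}m^2.
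\]
The frequencies $N<\Lambda$ contribute $O(\Lambda^{2(l-s)}m^2)$ by \eqref{P0}. This proves \eqref{P1}. For \eqref{P2}, use the second term of $E(1/2)$, and apply \eqref{REC} with $\zeta=\eta$ and with $k+2$ in place of $k$. This completes the proof of Theorem \ref{PROP}(ii).

\section{Proof of Theorem \ref{SHARP}}\label{S7}

Fix a nonzero real $g\in C_c^\infty(-1,0)$. For small $\delta$ and large real $N$, let
\[
u_0=\delta N^{-s}g(x)\cos Nx.
\]
Then $\|u_0\|_{H^\sigma}\sim\delta N^{\sigma-s}$ for every $\sigma$. Applying \eqref{P0} forward and backward in time gives
\begin{equation}\label{SIZE}
\|u(t)\|_{H^\sigma}\sim\delta N^{\sigma-s},\qquad0\le t\le1,\quad\sigma\geq s_0,
\end{equation}
with constants independent of $\delta$ and $N$. Let $R\geq4$ and $\psi(x)=\psi_0(x/(RN^4))$, where $\psi_0$ is a cutoff equal to one on $(-\infty,-\frac34]$ and to zero on $[-\frac12,\infty)$. We claim that
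\begin{equation}\label{ESC}
\|\psi u(1)\|_2\lesssim(\delta+R^{-1/2})\|u_0\|_2.
\end{equation}

In case (i), \eqref{DUH}, \eqref{TAME} and \eqref{APR} give $\|u(1)-S(1)u_0\|_2\lesssim\delta\|u_0\|_2$. Since $\phi=P_{\le2}u_0$ decays rapidly in $N$, Duhamel's formula gives
\[
\|S(1)u_0-e^{\px^5}u_0\|_2\lesssim\|\phi\|_2\|u_0\|_{H^3}\lesssim\delta\|u_0\|_2.
\]
Finally $\|xe^{\px^5}u_0\|_2\lesssim N^4\|u_0\|_2$, and \eqref{ESC} follows.

In case (ii), integrate the identity of Lemma \ref{DENS}, with $\beta=0$, $k=0$ and $s=-1$, against $\psi^2$. As $\psi u_0=0$, we get
\[
\|\psi u(1)\|_2^2\lesssim(RN^4)^{-1}\sup_t\|u\|_{H^2}^2\lesssim R^{-1}\|u_0\|_2^2.
\]

Fix $\delta$ small and $R$ large, and let $f=(1-\psi)u(1)$. By \eqref{SIZE} and \eqref{ESC}, $\|f\|_2\gtrsim N^{-s}$, while $\|f\|_{H^\sigma}\lesssim N^{\sigma-s}$ for $\sigma\geq s_0$. Interpolate $L^2$ between $H^l$ and $H^{s_0}$ if $l>0$, and between $H^l$ and $H^1$ if $l<0$. In every case
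\[
N^{l-s}\lesssim\|f\|_{H^l}\lesssim\|u(1)\|_{H^l(-RN^4,\infty)}.
\]
Choosing $N$ so that $\nu=1+RN^4$ completes the proof of Theorem \ref{SHARP}.

\end{document}
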